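# Cardinal correctness, supercompactness, and the upward Löwenheim–Skolem–Tarski theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an elementary embedding can be reconstructed inside its target from the cofinalities of certain ordinals. Consequently, a well-founded ultrapower that computes cofinalities below $\lambda^{+\lambda}$ correctly is closed under $\lambda$-sequences. We apply the method to $L_{\omega_1\omega_1}$ with the Härtig quantifier and any finitely many further quantifiers. For each such logic, the upward Löwenheim–Skolem–Tarski number equals the compactness number and is a supercompact cardinal. The same holds for stationary logic and its extensions by finitely many quantifiers.

## 1. Introduction

We work in ZFC. For a logic $\mathcal L$, let $\mathrm{ULST}(\mathcal L)$ be the least cardinal $\kappa$ such that every model of size at least $\kappa$ of an $\mathcal L$-sentence has arbitrarily large superstructures satisfying that sentence. Let $\mathrm{comp}(\mathcal L)$ be the least infinite $\kappa$ such that $\mathcal L$ is *$\kappa$-compact*: an $\mathcal L$-theory has a model whenever all its subsets of size $<\kappa$ do.

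Galeotti, Khomskii and Väänänen [GKV] introduced the first number and conjectured that, for second-order logic, it exists exactly when there is an extendible cardinal. They also asked two general questions.

1. What is the large cardinal strength of these numbers for other logics?
2. For which logics does $\mathrm{ULST}(\mathcal L)\le\kappa$ imply $\kappa$-compactness?

### Previous results

The conjecture was proved by Gitman and Osinski [GO], and independently by Hayut and by Boney and Osinski [BO]. Together with Magidor's theorem [M1], this gives $\mathrm{ULST}=\mathrm{comp}$ for second-order logic. The same equality holds for sort logics [GO, BO]. These proofs use the fact that the logic recognizes the sets $V_\beta$. The equality can fail for the well-foundedness quantifier [GO].

Less was known about the Härtig quantifier $I$, which says that two definable sets have the same cardinality. If $\mathrm{ULST}(L(I))$ exists, then there is a strongly compact cardinal, either in $V$ or in some $V_\alpha$ with $\alpha$ inaccessible [GO, Theorem 11.6].

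The associated embeddings $j:V_\alpha\to M$ have *cardinal correct* targets, meaning that every cardinal of $M$ is a cardinal. A cardinal $\kappa$ is *cardinal correct extendible* if for every $\alpha>\kappa$ it is the critical point of such an embedding with $j(\kappa)>\alpha$. By work of Goldberg these cardinals are strongly compact ([G1]; see [P, §5]). They need not be extendible [GOP]. I know of no earlier lower bound beyond strong compactness, even for $L_{\kappa\kappa}(I)$.

### New results

Let $L^c$ be first-order logic with quantification over countable subsets. Let $L(\mathrm{aa})$ be stationary logic [BKM], in which $\mathrm{aa}\,s\,\varphi(s)$ says that $\varphi(s)$ holds for a club of countable subsets $s$ of the domain.

**Theorem A.** *Let $Q_1,\dots,Q_n$ be arbitrary Lindström quantifiers, where $n\ge0$, and let $\mathcal L$ be one of*

- (a) $L_{\omega_1\omega_1}(I,Q_1,\dots,Q_n)$,
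- (b) $L^c(I,Q_1,\dots,Q_n)$,
- (c) $L(\mathrm{aa},Q_1,\dots,Q_n)$.

*If one of $\mathrm{ULST}(\mathcal L)$ and $\mathrm{comp}(\mathcal L)$ exists, then both exist and they are equal. Their common value $\kappa$ is supercompact. Moreover, every structure in a vocabulary of size $<\kappa$ has an $\mathcal L$-elementary substructure of size $<\kappa$.*

This answers Question 2 for all these logics. For $n=0$ it addresses Question 1 by placing the number between the least supercompact and the least extendible cardinal. We also show that a regular uncountable $\kappa$ is supercompact whenever $L_{\kappa\kappa}(I)$ is $\kappa$-compact (Corollary 9).

For $n=0$, truth in these logics is unchanged by countably closed forcing that preserves cardinals. So they do not recognize power sets, and the second-order argument is unavailable. The quantifier $I$ cannot be dropped from (a): the number $\mathrm{comp}(L_{\omega_1\omega_1})$ is at most the least strongly compact cardinal, which can be the least measurable [M2].

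Cases (a) and (b) rest on the next theorem. A *beth fixed point* is an uncountable $\alpha$ with $|V_\alpha|=\alpha$.

**Theorem B.** *Let $\delta$ be an infinite cardinal such that $\tau^\omega\le\tau^+$ for all cardinals $\tau\ge\delta$. Let $\alpha>\delta$ be a beth fixed point and let $j:V_\alpha\to M$ be elementary, with $M$ transitive and cardinal correct. Suppose that for some $\chi<\alpha$, every countable bounded subset of $\alpha$ is contained in a member of $M$ of size at most $\chi$. Then $j{\restriction}V_\gamma\in M$ for every $\gamma<\alpha$. In particular, $V_\alpha\subseteq M$.*

For ultrapowers, no assumption on cardinal arithmetic is needed.

**Theorem C.** *Let $M$ be the ultrapower of $V$ by a countably complete ultrafilter, and let $\lambda$ be an infinite cardinal. If $\mathrm{cf}^M(\xi)=\mathrm{cf}(\xi)$ whenever $\mathrm{cf}(\xi)<\lambda^{+\lambda}$, then ${}^\lambda M\subseteq M$.*

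Thus, if $\alpha=\aleph_\alpha$, such an ultrapower is closed under $<\alpha$-sequences if and only if it computes all cofinalities below $\alpha$ correctly. The usual criterion for closure requires $P(\lambda)\subseteq M$ in addition to covering [G2, Lemma 4.14]. Theorem C assumes nothing about power sets.

The main new ingredient is Lemma 2. The case of $L(I)$ alone is not settled here; see Section 7.

## 2. Covers

Throughout, an *embedding* is an elementary map $j:N\to M$, where $M$ is transitive and $N$ is either $V$ or $V_\alpha$ for a beth fixed point $\alpha$. It satisfies $j(x)=j[x]$ for countable $x\in N$, and it is continuous at ordinals of cofinality $\omega$. Cardinalities and cofinalities without superscripts are computed in $V$. If $M$ is cardinal correct, then $|x|^M=|x|$ for all $x\in M$.

For a regular uncountable $\theta\in N$, put
$$t_j(\theta)=\mathrm{cf}^M(\sup j[\theta]).$$
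This is a regular cardinal of $M$ whose true cofinality is $\theta$.

**Lemma 1** (Ketonen [K]). *The least $M$-cardinality of a set in $M$ containing $j[\theta]$ is $t_j(\theta)$. In particular, $t_j$ is strictly increasing.*

*Proof.* Let $\rho=\sup j[\theta]$. Any cover of $j[\theta]$ meets $\rho$ cofinally, which gives one inequality.

For the other, partition $\{\beta<\theta:\mathrm{cf}(\beta)=\omega\}$ into stationary sets $\langle S_\xi:\xi<\theta\rangle$. Let $\langle T_x:x<j(\theta)\rangle$ be the image of this sequence. If $C$ is club in $\rho$, then $j^{-1}[C]$ is unbounded and $\omega$-closed in $\theta$, so it meets every $S_\xi$. Hence
$$j[\theta]\subseteq\{x<j(\theta):T_x\cap C\ne\emptyset\}.\tag{1}$$
Take $C\in M$ of order type $t_j(\theta)$. The $T_x$ are disjoint, so the right side has $M$-cardinality at most $t_j(\theta)$.

It follows that $t_j$ is nondecreasing. It is injective because $\mathrm{cf}(t_j(\theta))=\theta$. ∎

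## 3. Recovering an embedding from cofinalities

A small cover of $j[\lambda]$ may contain many extra points. The next lemma attaches a cofinality to each point of the cover, in a way that lets $M$ pick out the points of $j[\lambda]$. Suprema of the kind used here also occur in Zapletal's proof of Kunen's theorem [Z].

**Lemma 2.** *Let $j:N\to M$ be an embedding, and let $\lambda\le\mu$ be infinite cardinals with $\mu^{+\lambda}\in N$. Put $a_i=\mu^{+i+1}$ for $i<\lambda$, and let $\Pi=\prod_{i<\lambda}a_i$. For $x<j(\lambda)$ define*
$$g(x)=\sup\{j(f)(x):f\in\Pi\}.$$
*Suppose that:*

1. *$\langle a_i:i<\lambda\rangle\in M$, and $t_j(a_i)=a_i$ for all $i<\lambda$;*
2. *there are sets of ordinals $A,Y\in M$, each of size at most $\mu$, with $j[\lambda]\subseteq A\subseteq j(\lambda)$ and $g[A]\subseteq Y$.*

*Then $j{\restriction}\lambda\in M$.*

*Proof.* The $a_i$ are regular and increasing. So if $F\subseteq\Pi$ has size less than $a_i$, some $f\in\Pi$ strictly dominates every member of $F$ on $[i,\lambda)$. By elementarity,
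$$j(f')(x)<j(f)(x)\quad\text{whenever }f'\in F\text{ and }j(i)\le x<j(\lambda).\tag{2}$$

We first show that $g{\restriction}A\in M$. For each pair $(x,y)\in A\times Y$ with $y<g(x)$, choose $f_{x,y}\in\Pi$ such that $y<j(f_{x,y})(x)$. There are at most $\mu<a_0$ such pairs. By (2) with $i=0$, a single $f\in\Pi$ satisfies $y<j(f)(x)$ for all of them. For $x\in A$ we have $j(f)(x)\le g(x)$ and $g(x)\in Y$. Therefore
$$g(x)=\min\{y\in Y:y\ge j(f)(x)\}.$$
The parameters $A$, $Y$ and $j(f)$ belong to $M$, so $g{\restriction}A\in M$.

Now fix $i<\lambda$. Since $j(f')(j(i))=j(f'(i))$ for all $f'\in\Pi$, we have $g(j(i))=\sup j[a_i]$. Hence
$$\mathrm{cf}^M(g(j(i)))=a_i.$$
If $j(i)<x<j(\lambda)$, then $x\ge j(i+1)$. By (2), the set $\{j(f')(x):f'\in\Pi\}$ has no cofinal subset of size less than $a_{i+1}$. Thus $\mathrm{cf}^M(g(x))\ge\mathrm{cf}(g(x))>a_i$. It follows that
$$j(i)=\max\{x\in A:\mathrm{cf}^M(g(x))=a_i\}.$$
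This defines $j{\restriction}\lambda$ in $M$. ∎

**Proof of Theorem C.** Let $j:V\to M$ be the ultrapower map, and let $\mu=\lambda^+$. By hypothesis, $t_j(\theta)=\theta$ for every regular uncountable $\theta<\lambda^{+\lambda}$. Also, every successor cardinal of $M$ below $\lambda^{+\lambda}$ is regular in $V$, so $M$ has the true cardinals below $\lambda^{+\lambda}$. This gives condition 1 of Lemma 2.

By Lemma 1 there is $B\in M$ of size $\mu$ with $j[\mu]\subseteq B\subseteq j(\mu)$. Put $A=B\cap j(\lambda)$. Let $u$ be the point represented by the identity function, and write
$$g[A]=\{j(h_\xi)(u):\xi<\mu\},$$
where each $h_\xi$ is an ordinal-valued function on the index set. Then
$$Y=\{j(\langle h_\xi:\xi<\mu\rangle)_x(u):x\in B\}$$
belongs to $M$, has size at most $\mu$, and contains $g[A]$.

Lemma 2 now gives $j{\restriction}\lambda\in M$. Any $\lambda$-sequence from $M$ has the form $\langle j(f_\xi)(u):\xi<\lambda\rangle$, and $M$ computes it from $j{\restriction}\lambda$, $u$ and $j(\langle f_\xi:\xi<\lambda\rangle)$. ∎

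## 4. Cardinal correct targets

In this section $\delta,\alpha,j,M,\chi$ are as in Theorem B. Note that $\alpha=\aleph_\alpha$.

The first lemma is due to Goldberg [G1, §2]. We include a proof for our setting.

**Lemma 3.** *If $\eta$ is a cardinal of cofinality $\omega$ and $\delta<\eta<\alpha$, then $t_j(\eta^+)=\eta^+$.*

*Proof.* Let $\theta=\eta^+$, $\rho=\sup j[\theta]$ and $t=t_j(\theta)$. Since $\mathrm{cf}(t)=\theta$, it suffices to show that $t$ is a successor cardinal. This is clear if $\rho=j(\theta)$, so assume $\rho<j(\theta)$.

Let $i:V\to W$ be the ultrapower by the countably complete ultrafilter $\{X\subseteq\theta:\rho\in j(X)\}$. The factor map
$$k:i(V_{\theta+\omega})\to j(V_{\theta+\omega}),\qquad k([f])=j(f)(\rho),$$
is elementary and sends $i(\xi)$ to $j(\xi)$ for $\xi<\theta$. It also sends $[\mathrm{id}]$ to $\rho$. Hence $[\mathrm{id}]=\sup i[\theta]$, and $t=k(\bar t)$, where $\bar t=t_i(\theta)$.

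Choose regular uncountable cardinals $\eta_m$ increasing to $\eta$, and put $\bar\tau=\sup_{m<\omega} t_i(\eta_m)$. By Lemma 1, $\eta\le\bar\tau\le\bar t$ and $\mathrm{cf}(\bar\tau)=\omega$. Therefore $\bar\tau<\bar t$.

Since $W$ is closed under countable sequences, we can take the union of covers of the sets $i[\eta_m]$. This gives $D\in W$ with $i[\eta]\subseteq D$ and $|D|^W=\bar\tau$. Fix an injection $b:\theta\to{}^\omega\eta$. The set
$$\{x<i(\theta):i(b)(x)\in{}^\omega D\}$$
belongs to $W$ and contains $i[\theta]$. So Lemma 1 gives $\bar t\le(\bar\tau^\omega)^W$.

Put $\tau=k(\bar\tau)\ge\eta$. Then $M\models\tau<t\le\tau^\omega$. Both $\tau$ and $t$ are true cardinals, and $\tau^\omega\le\tau^+$ in $V$. Hence $t=\tau^+$. ∎

Next we pass from covering countable sets to covering larger sets, by the method of Silver's theorem. We also use that theorem in the following form [J, Lemma 8.14]. Suppose $\gamma$ is singular of uncountable cofinality, $\beta^{\mathrm{cf}(\gamma)}<\gamma$ for all $\beta<\gamma$, and $\beta^{\mathrm{cf}(\beta)}=\beta^+$ for stationarily many cardinals $\beta<\gamma$. Then $\gamma^{\mathrm{cf}(\gamma)}=\gamma^+$.

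**Lemma 4.** *Let $\mu$ be a strong limit cardinal of cofinality $\omega$ with $\delta,\chi<\mu<\alpha$. Write $\mu_\xi=\mu^{+\xi}$. For every $\xi<\mu$:*

1. *$(\mu_\xi)^\mu\le\mu_{\xi+1}$;*
2. *every $X\subseteq\mu_\xi$ of size at most $\mu$ is contained in a member of $M$ of size at most $\mu$.*

*Proof.* All the cardinals involved are below $\alpha$. Both parts are proved by induction on $\xi$.

For part 1, we have $\mu^\mu=\mu^\omega=\mu^+$, and Hausdorff's formula handles successor steps. At a limit $\xi$, the induction hypothesis gives $(\mu_\xi)^\mu=(\mu_\xi)^{\mathrm{cf}(\xi)}$. This equals $\mu_{\xi+1}$, by assumption if $\mathrm{cf}(\xi)=\omega$ and by Silver's theorem otherwise.

Part 2 is trivial for $\xi=0$. If $\xi=i+1$, then $X$ is bounded in $\mu_\xi$. By cardinal correctness, $M$ has an injection of a bound for $X$ into $\mu_i$, so the induction hypothesis applies.

Let $\xi$ be a limit and put $\gamma=\mu_\xi$. By part 1 and cardinal correctness, $M$ contains an array
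$$\langle Y_{i,\zeta}:i<\xi,\ \zeta<\mu_{i+1}\rangle$$
whose $i$th row lists the subsets of $\mu_i$ of size at most $\mu$ that lie in $M$. By induction, choose $z(i)<\mu_{i+1}$ with $X\cap\mu_i\subseteq Y_{i,z(i)}$. It suffices to find a set $E\in M$ of at most $\mu$ indices that contains $(i,z(i))$ for unboundedly many $i<\xi$. Then $\bigcup_{(i,\zeta)\in E}Y_{i,\zeta}$ is the required cover.

If $\mathrm{cf}(\xi)=\omega$, cover the values of $z$ along a cofinal $\omega$-sequence by a set $Z\in M$ of size at most $\chi$. Let $E$ consist of the indices in $\xi\times Z$.

Suppose $\mathrm{cf}(\xi)>\omega$. We use the following instance of Fodor's lemma: if $h(i)<\mu_i$ on a stationary subset of $\xi$, then $h$ is bounded below $\gamma$ on a stationary subset of that set.

In $M$, construct a sequence $\langle f_\beta:\beta<\gamma^+\rangle$ in $\prod_{i<\xi}\mu_{i+1}$ that is strictly increasing modulo bounded subsets of $\xi$. This is possible because any family $\langle h_\zeta:\zeta<\gamma\rangle$ in the product is eventually dominated by $i\mapsto\sup_{\zeta<\mu_i}(h_\zeta(i)+1)$. The length of the sequence is the true $\gamma^+$.

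We claim that for some $\beta$, we have $z(i)<f_\beta(i)$ on a club of $i<\xi$. Suppose not, and choose in $V$ injections $b_i:z(i)+1\to\mu_i$. For every $\beta$ there is then a stationary $S_\beta\subseteq\xi$ on which the function $i\mapsto b_i(f_\beta(i))$ is defined and bounded below $\gamma$. By part 1, there are only $\gamma$ partial functions from $\xi$ to $\gamma$ with bounded range. So two different $\beta$ give the same set $S_\beta$ and the same function on it. The corresponding $f_\beta$ agree on an unbounded set, a contradiction.

Fix $\beta$ as in the claim. In $M$, choose a sequence of injections $c_i:f_\beta(i)\to\mu_i$. There are $i_0<\xi$ and a stationary $S\subseteq\xi$ such that $c_i(z(i))<\mu_{i_0}$ for $i\in S$. By induction, these values are covered by some $Z\in M$ of size at most $\mu$. Take
$$E=\{(i,\zeta):i<\xi,\ \zeta<f_\beta(i),\ c_i(\zeta)\in Z\}.\qquad∎$$

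**Proof of Theorem B.** Fix a cardinal $\lambda$ with $\delta\le\lambda<\alpha$. Choose $\mu$ as in Lemma 4 with $\mu>\lambda^{+\omega+1}$, and put $\theta=\mu^{+\lambda+\omega+1}$. Lemma 3 gives $t_j(\theta)=\theta$. We verify the hypotheses of Lemma 2.

The sequence $\langle a_i:i<\lambda\rangle$ is in $M$ by cardinal correctness. By Lemma 1, $a_i\le t_j(a_i)\le\theta$. Every limit cardinal in $(\mu,\theta]$ is singular in $M$, since it has the form $\mu^{+\xi}$ with $\xi<\mu$. So $t_j(a_i)$ is a successor cardinal. Its cofinality is $a_i$, and hence $t_j(a_i)=a_i$.

By Lemmas 1 and 3 applied at $\lambda^{+\omega+1}$, there is $A\in M$ of size less than $\mu$ with $j[\lambda]\subseteq A\subseteq j(\lambda)$. By Lemma 4, $|\Pi|\le\theta$. Since $t_j(\theta)=\theta$, there is $B\in M$ of size at most $\theta$ with $j[\Pi]\subseteq B\subseteq j(\Pi)$.

Let $Z$ be the closure in the ordinals of $\{F(x):F\in B,\ x\in A\}$. Then $Z\in M$, $|Z|\le\theta$ and $g[A]\subseteq Z$. Take an injection $Z\to\theta$ in $M$, apply Lemma 4 to the image of $g[A]$, and pull the cover back. This gives $Y\in M$ of size at most $\mu$ containing $g[A]$.

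Lemma 2 now yields $j{\restriction}\lambda\in M$.

Finally, given $\gamma<\alpha$, choose such a $\lambda$ with a surjection $p:\lambda\to V_\gamma$. Then $j[V_\gamma]=j(p)[j[\lambda]]$ belongs to $M$. The inverse of its transitive collapse is $j{\restriction}V_\gamma$, which therefore belongs to $M$ too. ∎

## 5. Logics and embeddings

Fix $\mathcal L$ as in Theorem A. Each $Q_m$ is a definable, isomorphism-closed class of structures of a finite relational type. The corresponding quantifier says that a definable set with definable relations belongs to that class. Put
$$P=\{\langle m,\mathfrak A\rangle:1\le m\le n,\ \mathfrak A\in Q_m\}.$$

A transitive set $M$ is *countably closed* if every countable subset of a member of $M$ belongs to $M$. Call $M$ *correct* if it is countably closed and:

- in cases (a) and (b), it is cardinal correct;
- in case (c), every set that $M$ regards as stationary in some $[x]^{\le\omega}$ is stationary.

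An *$\mathcal L$-embedding on $V_\alpha$* is an elementary map
$$j:(V_\alpha,\in,P\cap V_\alpha)\to(M,\in,P\cap M),$$
where $\alpha$ is a beth fixed point and $M$ is correct. Statements evaluated in $V_\alpha$ or $M$ may use the predicate $P$.

**Lemma 5.** *Let $j:V_\alpha\to M$ be an $\mathcal L$-embedding.*

1. *$M$ computes $\mathcal L$-satisfaction correctly. If $M$ regards $N\in M$ as correct, then $N$ is correct.*
2. *If $\beta<\alpha$ is a beth fixed point, then $j{\restriction}V_\beta:V_\beta\to j(V_\beta)$ is an $\mathcal L$-embedding.*
3. *If $e:V_\beta\to N$ is an $\mathcal L$-embedding and $e,N\in V_\alpha$, then so is $j\circ e:V_\beta\to j(N)$.*

*Proof.* The model $M$ has all countable subsets of, and sequences from, each of its members. It evaluates each $Q_m$ correctly using $P$. In cases (a) and (b) it computes cardinalities correctly. In case (c) its clubs in $[x]^{\le\omega}$ are true clubs, so it computes stationarity correctly. This gives part 1, using induction on formulas for satisfaction. Parts 2 and 3 follow by elementarity, since $M$ regards $j(V_\beta)$ and $j(N)$ as correct. ∎

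For a beth fixed point $\alpha$ and $\xi<\alpha$, say that $\xi$ is *$\alpha$-movable* if some $\mathcal L$-embedding $j$ on $V_\alpha$ has $j(\xi)\ge\alpha$. By restriction, $\xi$ is then $\beta$-movable for every beth fixed point $\beta\in(\xi,\alpha)$. Say that $\xi$ is *movable* if it is $\alpha$-movable for every beth fixed point $\alpha>\xi$.

For an ordinal $\delta$, consider the following statement.

> $(*)_\delta$: For every beth fixed point $\alpha>\delta$ of cofinality $\omega$, some $\xi<\alpha$ is $\alpha$-movable.

**Lemma 6.** *If $\mathrm{ULST}(\mathcal L)=\delta$, then $(*)_\delta$ holds.*

*Proof.* Fix such an $\alpha$ and a cofinal map $c:\omega\to\alpha$. Let $\mathfrak A_0=(V_\alpha,\in,P\cap V_\alpha,c)$, with $c$ treated as a relation.

Following [GO], we use a truth predicate to obtain elementarity. Expand $\mathfrak A_0$ to $\mathfrak A$ by adding its first-order satisfaction predicate and the operations $\emptyset$, $\{x,y\}$ and $\bigcup x$. One first-order sentence states Tarski's clauses, together with the finitely many axioms needed for these operations and for coding. Codes of standard formulas and of finite tuples are given by terms. So every superstructure $\mathfrak B\supseteq\mathfrak A$ satisfying this sentence has a reduct that elementarily extends $\mathfrak A_0$.

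Add a conjunct saying that $P$ holds of exactly the pairs $\langle m,b\rangle$ such that $b$ codes a structure in $Q_m$. This is expressed using $Q_m$.

In cases (a) and (b), also add conjuncts expressing well-foundedness, countable closure and cardinal correctness. The last says that no cardinal has the same number of elements as one of its members.

In case (c), add instead the following sentences, all true in $V_\alpha$. Quoted statements are first-order, and $y=x\cap s$ abbreviates $\forall z\,(z\in y\leftrightarrow z\in x\wedge s(z))$.

- (i) $\mathrm{aa}\,s\ \forall x\,(\text{“}x\in V_\omega\text{”}\to s(x))$.
- (ii) $\forall x\ \mathrm{aa}\,s\ \exists y\,(\text{“}y\text{ is countable”}\wedge y=x\cap s)$.
- (iii) $\forall x,S\,\big(\text{“}S\text{ is stationary in }[x]^{\le\omega}\text{”}\to\neg\,\mathrm{aa}\,s\,\neg\exists y\in S\ (y=x\cap s)\big)$.

We check that these suffice. If $\mathfrak B$ had a nonstandard natural number $m$, the sets $r\cap m$, for $r\subseteq\omega$ in $V$, would be $2^\omega$ distinct members of its $V_\omega$. This contradicts (i). By (ii), any $\omega$-sequence of members of a set of $\mathfrak B$ lies in a set that $\mathfrak B$ enumerates by $\omega$. The sequence of indices is a real, hence is in $\mathfrak A$, so the original sequence is represented in $\mathfrak B$. Thus $\mathfrak B$ is countably closed and, by Foundation, well-founded. Sentence (iii) gives the remaining part of correctness.

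In each case, apply the definition of $\mathrm{ULST}$ to obtain such a $\mathfrak B$ of size greater than $\alpha$. Collapsing it gives an $\mathcal L$-embedding $j:V_\alpha\to M$. Since $|M|>|V_\alpha|$, the height of $M$ exceeds $\alpha$. The ordinals $j(c(m))$ are cofinal in that height, so one of them is at least $\alpha$. ∎

The next lemma uses Solovay's counting argument [S].

**Lemma 7.** *In cases (a) and (b), $(*)_\delta$ implies $\tau^\omega\le\tau^+$ for every cardinal $\tau\ge\delta_0$, where $\delta_0=|\delta+\omega|^\omega$.*

*Proof.* Let $\tau$ be the least counterexample. Then $\tau>\delta_0$, and $\tau$ is a limit cardinal by Hausdorff's formula. So $\gamma^\omega<\tau$ for all $\gamma<\tau$, and consequently $\mathrm{cf}(\tau)=\omega$.

Let $\alpha$ be the least beth fixed point above $\tau$. It has cofinality $\omega$, so there is an $\mathcal L$-embedding $j:V_\alpha\to M$ with $\alpha\in M$. By cardinal correctness, $\alpha$ is a beth fixed point in $M$. By elementarity, $M$ has no beth fixed point above $j(\tau)$. Hence $j(\tau)\ge\alpha$. So $j(\tau^+)$ is a true successor cardinal above $\tau^+$, and therefore $\rho=\sup j[\tau^+]<j(\tau^+)$.

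Take $\langle S_\xi:\xi<\tau^+\rangle$ as in Lemma 1. For each limit $\beta<\tau^+$, choose a club $C_\beta\subseteq\beta$ of order type $\mathrm{cf}(\beta)$ and put
$$F(\beta)=\{\xi<\tau^+:S_\xi\cap C_\beta\neq\emptyset\}.$$
Then $|F(\beta)|<\tau$, and (1) gives $j[\tau^+]\subseteq j(F)(\rho)$.

If $x\subseteq\tau^+$ is countable, then $j(x)=j[x]\subseteq j(F)(\rho)$. By elementarity, $x\subseteq F(\beta)$ for some $\beta$. Each $F(\beta)$ has fewer than $\tau$ countable subsets, so $\tau^\omega\le\tau^+$, a contradiction. ∎

**Proposition 8.** *Assume $(*)_\delta$. If $\alpha>\delta$ and $j:V_\alpha\to M$ is an $\mathcal L$-embedding, then $j{\restriction}V_\gamma\in M$ for all $\gamma<\alpha$. In particular, $V_\alpha\subseteq M$.*

*Proof.* In cases (a) and (b), apply Lemma 7 and Theorem B, with $\delta_0<\alpha$ and $\chi=\omega$.

In case (c) we use Solovay's description of $j[\theta]$ by stationary sets. Let $\theta<\alpha$ be regular and uncountable. In the notation of Lemma 1, we claim that
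$$j[\theta]=\{x<j(\theta):T_x\cap\rho\text{ is stationary in }\rho\}.\tag{3}$$
The inclusion from left to right is (1). Conversely, suppose $T_x\cap\rho$ is stationary. Then it contains a limit point of $j[\theta]$. This point has cofinality $\omega$, so it equals $j(\beta)$ for some $\beta<\theta$ of cofinality $\omega$. If $\beta\in S_\xi$, then $T_x$ meets $T_{j(\xi)}$, and so $x=j(\xi)$.

A set $T\subseteq\rho$ of ordinals of cofinality $\omega$ is stationary if and only if $\{y\in[\rho]^{\le\omega}:\sup y\in T\}$ is stationary. This holds both in $V$ and in $M$. So $M$ computes the right side of (3) correctly, and $j[\theta]\in M$. Conclude as in the last paragraph of the proof of Theorem B. ∎

## 6. Proof of Theorem A

If $\mathcal L$ is $\kappa$-compact, then $\mathrm{ULST}(\mathcal L)\le\kappa$. To see this, apply compactness to the $\mathcal L$-elementary diagram of a structure of size at least $\kappa$, together with inequalities between many new constants.

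So assume that $\delta=\mathrm{ULST}(\mathcal L)$ exists. By Lemma 6, $(*)_\delta$ holds.

**Step 1. There is a movable ordinal.**

Otherwise, for each $\xi$ let $\alpha_\xi>\xi$ be the least beth fixed point such that $\xi$ is not $\alpha_\xi$-movable. A beth fixed point above $\delta$ that has cofinality $\omega$ and is closed under $\xi\mapsto\alpha_\xi$ contradicts $(*)_\delta$.

Let $\kappa$ be the least movable ordinal. Call a beth fixed point $\alpha$ *large* if $\alpha>\kappa,\delta$ and no $\xi<\kappa$ is $\alpha$-movable. All sufficiently large beth fixed points are large. For each large $\alpha$ there is an $\mathcal L$-embedding $j:V_\alpha\to M$ with $j(\kappa)\ge\alpha$. Call any such $j$ a *witness*. Proposition 8 applies to every witness.

**Step 2. Every witness has critical point $\kappa$, and $\kappa$ is supercompact.**

Let $j:V_\alpha\to M$ be a witness. Suppose $j(\xi)\ge\kappa$ for some $\xi<\kappa$. Take a witness $i$ whose domain contains $j$ and $M$. Then $i\circ j$ shows that $\xi$ is $\alpha$-movable, a contradiction. So $j[\kappa]\subseteq\kappa$.

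If $\mathrm{crit}(j)<\kappa$, then the critical sequence of $j$ stays below $\kappa$, and its supremum $\lambda\le\kappa$ is fixed by $j$. Since $V_\alpha\subseteq M$, the map $j$ restricts to a nontrivial elementary embedding $V_{\lambda+2}\to V_{\lambda+2}$. No such embedding exists, by Kunen's theorem [Ku]. Hence $\mathrm{crit}(j)=\kappa$.

For each cardinal $\lambda\in[\kappa,\alpha)$ we have $j{\restriction}\lambda\in M$ and $\lambda<j(\kappa)$. So
$$\{X\subseteq P_\kappa(\lambda):j[\lambda]\in j(X)\}$$
is a normal fine $\kappa$-complete ultrafilter. Since $\alpha$ can be arbitrarily large, $\kappa$ is supercompact.

**Step 3. $\kappa\le\delta$.**

Suppose $\delta<\kappa$. Since $\kappa$ is inaccessible, the closure argument of Step 1 can be run below $\kappa$. It gives a $\xi<\kappa$ that is $\beta$-movable for every beth fixed point $\beta\in(\xi,\kappa)$.

Let $\alpha$ be large, and so high that $V_\alpha$ contains embeddings and targets showing this for all such $\beta$. Let $j:V_\alpha\to M$ be a witness. Since $j(\xi)=\xi$, elementarity gives
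$$M\models\text{“}\xi\text{ is }\beta\text{-movable for every beth fixed point }\beta\in(\xi,j(\kappa))\text{”}.$$

Let $\beta\in(\xi,\alpha)$ be a true beth fixed point. Because $V_\alpha\subseteq M$, it is a beth fixed point in $M$, and $V_\beta^M=V_\beta$. The embedding that $M$ provides on $V_\beta$ is a true $\mathcal L$-embedding by Lemma 5. So $\xi$ is $\beta$-movable.

As $\alpha$ can be arbitrarily large, $\xi$ is movable. This contradicts the minimality of $\kappa$.

**Step 4. $\mathcal L$ is $\kappa$-compact.**

Let $T$ be a theory all of whose subsets of size $<\kappa$ have models. Choose a large $\alpha$ such that $V_\alpha$ contains $T$, its vocabulary, and a model of each such subset. Let $j:V_\alpha\to M$ be a witness.

The set $j[T]\subseteq j(T)$ belongs to $M$ and has size less than $j(\kappa)$ there. By elementarity, $M$ contains a model of $j[T]$, and by Lemma 5 it really is one. Each $\varphi\in T$ is a countable expression, so $j(\varphi)$ is $\varphi$ with its nonlogical symbols renamed by $j$. Taking a reduct and undoing this renaming gives a model of $T$.

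We now have
$$\delta=\mathrm{ULST}(\mathcal L)\le\mathrm{comp}(\mathcal L)\le\kappa\le\delta.$$

**Step 5. The downward property.**

Let $\mathfrak A$ be a structure with domain $A$ and a vocabulary of size $<\kappa$. We may assume that the vocabulary lies in $V_\kappa$. Take a witness $j:V_\alpha\to M$ with $\mathfrak A\in V_\alpha$. The substructure $\mathfrak B$ of $j(\mathfrak A)$ with domain $j[A]$ belongs to $M$ and has size less than $j(\kappa)$ there.

Every formula is fixed by $j$. An assignment in $\mathfrak B$ involves only countably many elements, so it is $j(v)$ for an assignment $v$ in $\mathfrak A$. By isomorphism, elementarity and Lemma 5,
$$\mathfrak B\models\varphi[j(v)]\iff\mathfrak A\models\varphi[v]\iff j(\mathfrak A)\models\varphi[j(v)].$$
So $M$ satisfies that $j(\mathfrak A)$ has an $\mathcal L$-elementary substructure of size less than $j(\kappa)$. By elementarity, $\mathfrak A$ has one of size less than $\kappa$. ∎

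When $n=0$, every elementary map $V_\alpha\to V_\beta$ with $\alpha$ a beth fixed point is an $\mathcal L$-embedding. Every extendible cardinal is therefore movable. The steps above use only $(*)_\delta$, which holds for any movable $\delta$. So the least extendible cardinal is an upper bound for the common value.

**Corollary 9.** *Let $\kappa$ be regular and uncountable. If $L_{\kappa\omega_1}(I)$ is $\kappa$-compact, then $\kappa$ is supercompact. In particular, this holds if $L_{\kappa\kappa}(I)$ is $\kappa$-compact.*

*Proof.* Let $\mathcal L=L_{\omega_1\omega_1}(I)$, and let $\alpha>\kappa$ be a beth fixed point. Take the $L_{\kappa\omega_1}(I)$-elementary diagram of $V_\alpha$. Add constants $d_\xi$ for $\xi<\alpha$, and sentences saying that they form an increasing sequence of ordinals below $\kappa$. Every subset of this theory of size $<\kappa$ is satisfiable in $V_\alpha$.

A model of the whole theory collapses to give an $\mathcal L$-embedding $j$ on $V_\alpha$ with $j(\kappa)\ge\alpha$. The diagram lists the members of each ordinal below $\kappa$, so $\mathrm{crit}(j)=\kappa$. Thus $(*)_\kappa$ holds, and Proposition 8 puts $j{\restriction}\lambda$ in the target for every $\lambda<\alpha$. Derive normal fine ultrafilters as in Step 2. ∎

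## 7. What remains open

For $n=0$, we have not determined the exact consistency strength within the interval from a supercompact to an extendible cardinal.

We also have not proved Theorem A for $L(I)$ without quantification over countable sets; compare [GO, Question 11.5]. Theorem B does identify the only obstacle to supercompactness in that case.

**Corollary 10.** *Suppose $\kappa$ is cardinal correct extendible but not supercompact. Let $\alpha$ be a sufficiently large beth fixed point, and let $j:V_\alpha\to M$ have a cardinal correct target, critical point $\kappa$, and $j(\kappa)>\alpha$. Then for every $\chi<\alpha$, some countable bounded subset of $\alpha$ is contained in no member of $M$ of size at most $\chi$.*

*Proof.* The proof of Lemma 7 uses only the cardinal correctness of the targets, so $\tau^\omega\le\tau^+$ for all $\tau\ge\kappa$. If the conclusion failed for $j$, Theorem B would make $\kappa$ $\lambda$-supercompact for every $\lambda<\alpha$. This is false once $\alpha$ is large enough. ∎
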